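\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\RR{{\mathcal R}}
\def\TTT{\mathfrak{T}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbH{\mathbb{H}}
\def\FT{\mathbb{F}}
\def\<{\langle}
\def\>{\rangle}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\CAT{\mathrm{CAT}(-1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremB}{Bonk's Theorem}
\newtheorem*{theoremM}{Manning's Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Positive definite extensions and negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krein's extension theorem is shown to hold, up to an exponentially small error, for operator-valued kernels on every hyperbolic group. The estimate has the optimal order in rank one symmetric spaces, and it characterizes hyperbolicity: if kernels that are positive definite at scale $r$ can be extended with error $o(r^{-2})$, then the group is hyperbolic. For Fuchsian groups, and in particular for hyperbolic surface groups, an exponential estimate is obtained with extensions that are positive definite functions. As an application, positive noncommutative polynomials over these groups are factored, within $\eps$, in degree $O(\log(1/\eps))$.
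\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Krein~\cite{K}, a continuous positive definite function on an interval extends to the whole line. The corresponding statement is true for $\bbZ$ and false for $\bbZ^2$~\cite{Ru}. Bakonyi and Timotin~\cite{BT} discovered that it is true again for the balls of a free group, even for operator-valued functions. Their proof rests on the chordality of the powers of a tree, which brings in the completion theorem of Grone, Johnson, S\'a and Wolkowicz~\cite{GJSW}. Dual to the extension theorem is a factorization of positive polynomials with a bound on the degree; see~\cite{Oz, KLTS} for this duality, and \cite{NT, JKLM} for later factorization theorems on virtually free groups.

Much less is known once the group stops looking like a tree. One then has to allow an error, and the question is how fast it decreases when the radius $r$ of the ball grows. This is also the question of the rate of convergence of the semidefinite hierarchy of~\cite{NPA}. When $C^*(G)$ has the local lifting property, a compactness argument shows that the error tends to zero, without giving a rate. That property holds for surface groups and for many other groups of low dimension~\cite{FW}, and has recently been shown to fail for $\FT_2\times\FT_2$~\cite{I, Ro}. Noncommutative rates are known for the Pauli algebras~\cite{KLM, ABRB}. For matrix completion, there are estimates for cycles and for certain graphs built from cycles and chordal graphs~\cite{BS, Sh}.

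We show here that the contrast between free groups and $\bbZ^2$ is a matter of curvature. Let $X$ be a hyperbolic group, or any hyperbolic graph of bounded degree. Suppose $K(x,y)$ is an operator-valued kernel, given for $d(x,y)\le r$, equal to $I$ on the diagonal, and positive on each set of diameter at most $r$. Our main result, Theorem~\ref{th:main}, produces a positive definite kernel $\widetilde K$ on the whole of $X$ with
\[
\|\widetilde K(x,y)-K(x,y)\|\le Ce^{-a(r-d(x,y))},
\]
where $C$ and $a>0$ depend only on $X$. For distances measured in a $\CAT$ space one may take $a=1$. In rank one symmetric spaces the estimate is then optimal up to the value of $C$, at all distances above a fixed constant.

The converse holds in a strong form. If the error on adjacent vertices is merely $o(r^{-2})$, then $X$ is hyperbolic (Theorem~\ref{th:char}), while for $\bbZ^2$ it has exactly the order $r^{-2}$. Thus there is a gap between quadratic and exponential decay, similar to the gap in the isoperimetric spectrum. A second gap follows: among groups, the error decays faster than all exponentials only for the virtually free ones, and for these it is eventually zero.

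If $K$ is invariant under translations, one would like $\widetilde K$ to be invariant too. For a general hyperbolic group this is incompatible with an exponential estimate (Proposition~\ref{pr:rips}). We achieve it for all groups acting properly on the hyperbolic plane (Theorem~\ref{th:fuchsian}): for each normalized positive definite function $\phi$ on the ball of radius $r$ there is a positive definite function $\Phi$ on the group with
\[
\|\Phi(g)-\phi(g)\|\le 13\,e^{-(r-|g|)/2}.
\]
Consequently, the bottom of the spectrum of a given polynomial in the full $C^*$-algebra of a hyperbolic surface group is found within $\eps$ by a semidefinite program of size $O(\eps^{-2})$. Its computability was known from~\cite{FNT, LS}, by an argument that gives no bound.

Section~\ref{se:prelim} fixes the terminology and recalls completion along a tree. The geometric tools are prepared in Section~\ref{se:hyp}, and the main theorem is proved in Section~\ref{se:main}. Section~\ref{se:cycles} contains the lower bounds and the characterization of hyperbolicity. Invariant extensions are the subject of Section~\ref{se:fuchsian}, and Section~\ref{se:fact} gives the applications to factorization.

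\section{Preliminaries}\label{se:prelim}

\subsection{Kernels and functions}

Let $(X,d)$ be a countable pseudometric space and $\HH$ a Hilbert space. An \emph{$r$-local kernel} is a family of operators $K(x,y)\in\LL(\HH)$, defined for $d(x,y)\le r$, such that $K(x,x)=I$ and $[K(x,y)]_{x,y\in A}\ge0$ for every finite set $A$ of diameter at most $r$. For $r=\infty$ we speak of a \emph{positive definite kernel}. Note that the normalization is part of the definition, and that $\|K(x,y)\|\le1$.

A set $A$ of diameter at most $r$ has a \emph{realization}: a Hilbert space $\RR(A)$, spanned by the ranges of isometries $\omega_x:\HH\to\RR(A)$, $x\in A$, with $\omega_x^*\omega_y=K(x,y)$. We put $\RR(\emptyset)=\{0\}$. For $B\subset A$ we regard $\RR(B)$ as a subspace of $\RR(A)$; these identifications are compatible with each other.

If $G$ is a group with a left invariant pseudometric, we write $|g|=d(e,g)$ and $S_r=\{g:|g|\le r\}$. A function $\phi:S_r\to\LL(\HH)$ is \emph{positive definite} if $\phi(x^{-1}y)$ is an $r$-local kernel; in particular $\phi(e)=I$. By Naimark's theorem~\cite{P}, the positive definite functions on $G$ are those of the form $V^*\pi(g)V$, with $\pi$ a unitary representation and $V$ an isometry.

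All graphs in which we measure errors are connected and of bounded degree, and are identified with their vertex sets. For such a graph $X$ and an integer $r\ge1$, define
\[
\kappa_X(r)=\sup_K\ \inf_{\widetilde K}\ \sup_{d(x,y)\le1}\|\widetilde K(x,y)-K(x,y)\|,
\]
where $K$ runs over the $r$-local kernels (with $\HH$ arbitrary) and $\widetilde K$ over the positive definite kernels. If $X$ is a Cayley graph of $G$, we denote by $\eps_G(r)$ the quantity obtained when both $K$ and $\widetilde K$ are required to come from functions. The next lemma shows that $\kappa_G(r)\le\eps_G(r)$.

\begin{lemma}\label{le:transfer}
For each $r$-local kernel $K$ on $G$ there is a positive definite function $\phi$ on $S_r$ with the following property. To each positive definite $\Phi$ on $G$, acting on the same space as $\phi$, there corresponds a positive definite kernel $\widetilde K$ with
\[
\|\widetilde K(x,y)-K(x,y)\|\le\|\Phi(x^{-1}y)-\phi(x^{-1}y)\|,\qquad d(x,y)\le r.
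\]
\end{lemma}

\begin{proof}
Define $\phi(g)$ on $\ell^2(G;\HH)$ by $(\phi(g)f)(x)=K(x,xg)f(xg)$. If $\{s_1,\dots,s_k\}$ has diameter at most $r$, then
\[
\sum_{i,j}\<\phi(s_i^{-1}s_j)f_j,f_i\>=\sum_{x\in G}\sum_{i,j}\<K(xs_i,xs_j)f_j(xs_j),f_i(xs_i)\>\ge0.
\]
With $\iota_x$ the embedding of $\HH$ as the coordinate $x$, we have $K(x,y)=\iota_x^*\phi(x^{-1}y)\iota_y$. Take $\widetilde K(x,y)=\iota_x^*\Phi(x^{-1}y)\iota_y$.
\end{proof}

\subsection{Completion along a tree}

We will need the central completion of a chordal pattern~\cite{GJSW, BT} in an explicit form. Let $K$ be an $r$-local kernel on $X$, and $T$ a countable tree. Suppose that to each vertex $t$ of $T$ there is attached a set $A_t\subset X$ of diameter at most $r$, in such a way that each $T_x=\{t:x\in A_t\}$ is connected or empty. For adjacent $s,t$, let $Q_{s,t}:\RR(A_t)\to\RR(A_s)$ be the projection onto $\RR(A_s\cap A_t)$, followed by the inclusion. For arbitrary $s,t$, let $Q_{s,t}$ be the product of these operators along the path joining $s$ and $t$, with $Q_{t,t}=I$.

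\begin{lemma}\label{le:tree}
Put $K^T(x,y)=\omega_x^*Q_{s,t}\omega_y$ for $s\in T_x$ and $t\in T_y$, and $K^T(x,y)=\delta_{x,y}I$ if $T_x$ or $T_y$ is empty. Then $K^T$ is a well defined positive definite kernel, and $K^T(x,y)=K(x,y)$ whenever $T_x\cap T_y\ne\emptyset$.
\end{lemma}

\begin{proof}
Enumerate the vertices of $T$ so that each one after the first is adjacent to exactly one earlier vertex. We embed the spaces $\RR(A_t)$ successively in a common space by isometries $J_t$. If $s$ is the earlier neighbour of $t$, we adjoin $\RR(A_t)\ominus\RR(A_s\cap A_t)$ as a new orthogonal summand, and let $J_t$ be the identity on this summand and $J_s$ on $\RR(A_s\cap A_t)$. For each earlier $u$ we have $J_u^*J_t=J_u^*J_sQ_{s,t}$. By induction, and by taking adjoints, $J_u^*J_t=Q_{u,t}$ for all $u,t$. As $T_x$ is connected, $J_t\omega_x$ does not depend on $t\in T_x$. These isometries, together with an orthogonal copy of $\HH$ for each $x$ with $T_x=\emptyset$, realize $K^T$.
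\end{proof}

\section{Hyperbolic spaces}\label{se:hyp}

Our reference for this section is~\cite{BH}. Let $Y$ be a geodesic metric space. Given a base point $o$, write $|x|=d(o,x)$ and
\[
(x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).
\]
The space is \emph{hyperbolic} if, for some $\delta$, the inequality $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ holds for all $o,x,y,z$. We call $X\subset Y$ a \emph{net} if every point of $Y$ is within a fixed distance $R$ of $X$, and if for each $t$ the balls of radius $t$ contain a uniformly bounded number of points of $X$. The examples to keep in mind are the vertices of a graph of bounded degree, and an orbit of a proper cocompact action on a proper space.

\begin{lemma}\label{le:visual}
Let $X$ be a net in a hyperbolic space $Y$. There are constants $a>0$ and $c,N\ge1$, and a metric $D$ on $X$, such that:

(i) $c^{-1}e^{-a(x|y)}\le D(x,y)\le c\,e^{-a(x|y)}$ for $x\ne y$;

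(ii) if $t>0$ and $t\le D(x,y)\le4t$ for all distinct $x,y\in E\subset X$, then $E$ has at most $N$ elements.

If $Y$ is $\CAT$, one may take $a=1$.
\end{lemma}

\begin{proof}
Put $q(x,y)=e^{-a(x|y)}$ for $x\ne y$, and $q(x,x)=0$. If $e^{a\delta}\le2$, then $q(x,z)\le2\max\{q(x,y),q(y,z)\}$. By Frink's lemma~\cite[Section 2.2]{BuS}, this inequality implies that there is a metric $D$ with $q/4\le D\le q$. If $Y$ is $\CAT$ and $a=1$, then $q$ itself satisfies the triangle inequality~\cite[Theorem 5.1]{NS}. This gives (i).

To deduce (ii), suppose $E$ has at least two points, and put $h=-a^{-1}\log t$ and $b=a^{-1}\log(4c)$. By (i), $h-b\le(x|y)\le h+b$ for distinct $x,y\in E$. In particular $h+b\ge0$, and $|x|\ge h-b$ on $E$. Let $k=h+b+2\delta+R+1$, and for $x\in E$ let $x'$ be the point at distance $\min\{|x|,k\}$ from $o$ on a geodesic from $o$ to $x$. Since $(x|x')=|x'|$, hyperbolicity gives $(x'|y')\ge h-b-2\delta$ for distinct $x,y\in E$. Hence
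\[
d(x',y')\le 4b+8\delta+2R+2 .
\]
This bounds the number of $x\in E$ with $|x|\le k$, for which $x'=x$. If $x\ne y$ and $|x|,|y|>k$, then $(x'|y')\le(x|y)+2\delta$, and so $d(x',y')\ge2R+2$. Moving each such $x'$ by at most $R$, we obtain distinct points of $X$ in a ball of fixed radius. Their number is bounded as well.
\end{proof}

The partition of unity in the next lemma consists of normalized barycentric coordinates on the subdivided nerve of a cover. What matters for us is that the indices are partially ordered, and that incomparable indices interact only to second order.

\begin{lemma}\label{le:partition}
Let $D$ and $N$ be as in Lemma~\ref{le:visual}, and $t>0$. There are a family $\Sigma$ of nonempty finite subsets of $X$ and unit vectors $u(p)=(u_\sigma(p))\in\ell^2(\Sigma)$, $p\in X$, with nonnegative entries, such that the following hold, with $\theta=D(p,q)/t$.

(i) At most $N$ entries of $u(p)$ are nonzero. If $u_\sigma(p)\ne0$, then $D(p,z)<2t$ for all $z\in\sigma$.

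(ii) $\|u(p)-u(q)\|^2\le32N^2\theta^2$.

(iii) If neither of $\sigma,\tau$ contains the other, then $u_\sigma(p)u_\tau(q)\le N\theta^2$.
\end{lemma}

\begin{proof}
Let $Z\subset X$ be a maximal set with mutual $D$-distances at least $t$, and $f_z(p)=(2-D(p,z)/t)_+$ for $z\in Z$. For each $p$, at most $N$ of the numbers $f_z(p)$ are nonzero, and the largest is at least $1$. For a nonempty finite $\sigma\subset Z$, put
\[
b_\sigma(p)=\Big(\min_{z\in\sigma}f_z(p)-\max_{z\in Z\setminus\sigma}f_z(p)\Big)_+ ,
\]
an empty maximum being $0$. This is nonzero precisely when $\sigma=\{z:f_z(p)>s\}$ for some $s\ge0$. So at most $N$ of the $b_\sigma(p)$ are nonzero, and their sum is $\max_zf_z(p)\ge1$. It follows that $\|b(p)\|\ge N^{-1/2}$.

Let $\Sigma$ consist of those $\sigma$ for which $b_\sigma$ is not identically zero, and set $u(p)=b(p)/\|b(p)\|$. Then (i) is clear. Since $|b_\sigma(p)-b_\sigma(q)|\le2\theta$, we have
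\[
\|u(p)-u(q)\|\le2N^{1/2}\|b(p)-b(q)\|\le2N^{1/2}(2N)^{1/2}\,2\theta,
\]
which is (ii). For (iii), take $z\in\sigma\setminus\tau$ and $z'\in\tau\setminus\sigma$. If $b_\sigma(p)$ and $b_\tau(q)$ are both positive, then
\[
b_\sigma(p)+b_\tau(q)\le f_z(p)-f_{z'}(p)+f_{z'}(q)-f_z(q)\le2\theta,
\]
and so $b_\sigma(p)b_\tau(q)\le\theta^2$.
\end{proof}

\section{Positive definite kernels}\label{se:main}

In this section $X$ is a net in a hyperbolic space, $a,c,N,D$ are given by Lemma~\ref{le:visual}, and $K$ is an $r$-local kernel on $X$.

We construct a realization of $\widetilde K$ in layers, moving away from the base point. In a tree each new point would be attached, by a central completion, to the earlier points within distance $r$, and nothing would be lost. In general the central completions made at different places of one layer disagree, and we have to interpolate between them. Two facts keep the cost small. The layers are exponentially wide, so the interpolation can be very slow. Moreover, each layer is an expansion of the preceding one, so the old errors are diluted instead of accumulating.

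Define $m$ and $\rho$ by
\[
e^{am/2}=12,\qquad \rho=r-\frac2a\log(12c).
\]
The numbers $n=-m,0,m,2m,\dots$ will be called \emph{levels}. For a level $n$, a point $p\in X$ and $\lambda>0$, put
\[
t_n=e^{-a(n-\rho/2)},\qquad
A_n(p,\lambda)=\big\{x\in X:\ |x|\le n,\ D(x,p)\le\lambda e^{-a(n+|x|-\rho)/2}\big\},
\]
and $A_n(p)=A_n(p,1)$.

\begin{lemma}\label{le:sets}
(i) $A_n(p,\lambda)\subset A_n(q,\lambda+D(p,q)/t_n)$.

(ii) $A_n(p,\lambda)\cap\{x:|x|\le n-m\}=A_{n-m}(p,\lambda/12)$ for $n\ge0$.

(iii) $A_n(p,6)$ has diameter at most $r$ in the metric $d$.
\end{lemma}

\begin{proof}
Part (i) holds because $e^{-a(n+|x|-\rho)/2}\ge t_n$ for $|x|\le n$, and (ii) follows from the choice of $m$. For (iii), take distinct $x,y\in A_n(p,6)$ with $|x|\le|y|$. Then
\[
e^{-a(x|y)}\le cD(x,y)\le12c\,e^{-a(n+|x|-\rho)/2}=e^{-a(n+|x|-r)/2}.
\]
Hence $d(x,y)=|x|+|y|-2(x|y)\le|y|-n+r\le r$.
\end{proof}

Thus all subsets of $A_n(p,6)$ have realizations. The work lies in the following proposition, in which $M=67N^3$.

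\begin{proposition}\label{pr:layers}
There are Hilbert spaces $\KK_{-m}\subset\KK_0\subset\KK_m\subset\cdots$ and isometries $W_n(p):\RR(A_n(p))\to\KK_n$, $p\in X$, with the following properties, the first two of which concern $n\ge0$.

(a) $W_n(p)\omega_x=W_{n-m}(p)\omega_x$ if $x\in A_n(p)$ and $|x|\le n-m$.

(b) The projection onto $\KK_{n-m}$ maps the range of $W_n(p)$ into the subspace $W_{n-m}(p)\RR(A_{n-m}(p,1/2))$.

(c) If $D(p,q)\le t_n$ and $\xi,\eta\in\RR(A_n(p)\cap A_n(q))$, then
\[
\big|\<W_n(p)\xi,W_n(q)\eta\>-\<\xi,\eta\>\big|\le M\,\frac{D(p,q)^2}{t_n^2}\,\|\xi\|\,\|\eta\|.
\]
\end{proposition}

\begin{proof}
The sets $A_{-m}(p)$ are empty, and we take $\KK_{-m}=\{0\}$. Suppose the construction has been carried out up to level $n-m$.

\smallskip
\emph{Local completions.} Apply Lemma~\ref{le:partition} with $t=t_n$, and call $\sigma$ \emph{active} at $p$ if $u_\sigma(p)\ne0$. Put
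\[
B_\sigma=\bigcup_{z\in\sigma}A_n(z,3),\qquad B_\sigma^-=B_\sigma\cap\{x:|x|\le n-m\}.
\]
Both sets increase with $\sigma$. If $\sigma$ is active at $p$, Lemma~\ref{le:sets} gives
\begin{equation}\label{eq:incl}
A_n(p)\subset B_\sigma\subset A_n(p,5),
\end{equation}
and consequently
\begin{equation}\label{eq:incl2}
B_\sigma\subset A_n(q,6),\qquad B_\sigma^-\subset A_{n-m}(q,1/2)\qquad\text{whenever }D(p,q)\le t_n.
\end{equation}
Let $P_\sigma$ be the projection of $\RR(B_\sigma)$ onto $\RR(B_\sigma^-)$, and
\[
\EE=\KK_{n-m}\oplus\bigoplus_{\sigma\in\Sigma}\big(\RR(B_\sigma)\ominus\RR(B_\sigma^-)\big).
\]
For $\sigma$ active at $p$ we have an isometry
\[
V_\sigma(p)=W_{n-m}(p)P_\sigma\oplus(I-P_\sigma):\RR(B_\sigma)\to\EE,
\]
whose second component is placed in the summand indexed by $\sigma$.

\smallskip
\emph{Interpolation.} Let $\KK_n=\EE\oplus\ell^2(\Sigma\times\Sigma;\EE)$, with $\KK_{n-m}$ contained in the first copy of $\EE$. For $\xi\in\RR(A_n(p))$ and $u=u(p)$, define
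\begin{equation}\label{eq:W}
W_n(p)\xi=\sum_\sigma u_\sigma^2V_\sigma(p)\xi\ \oplus\
\Big(\frac{u_\sigma u_\tau}{\sqrt2}\big(V_\sigma(p)\xi-V_\tau(p)\xi\big)\Big)_{\sigma,\tau}.
\end{equation}
Only active indices occur here, so the formula makes sense by~\eqref{eq:incl}. The first component is a mean of the local completions, and the second restores the variance lost in taking the mean.

If $x\in A_n(p)$ and $|x|\le n-m$, then $x\in B_\sigma^-$, and so $V_\sigma(p)\omega_x=W_{n-m}(p)\omega_x$, for each active $\sigma$. This proves (a). The component of $W_n(p)\xi$ in $\KK_{n-m}$ is $W_{n-m}(p)\sum_\sigma u_\sigma^2P_\sigma\xi$, so (b) follows from~\eqref{eq:incl2}. It remains to prove (c), whose case $p=q$ says that $W_n(p)$ is an isometry.

\smallskip
\emph{The estimate.} Let $\theta=D(p,q)/t_n\le1$, let $\xi,\eta\in\RR(A_n(p)\cap A_n(q))$ be unit vectors, and put
\[
u=u(p),\quad v=u(q),\quad w_{\sigma\tau}=u_\sigma v_\tau-u_\tau v_\sigma,\quad g_{\sigma\tau}=\<V_\sigma(p)\xi,V_\tau(q)\eta\>.
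\]
From~\eqref{eq:W} we get
\begin{align*}
\<W_n(p)\xi,W_n(q)\eta\>
&=\sum_{\sigma,\tau}u_\sigma^2v_\tau^2g_{\sigma\tau}
+\frac12\sum_{\sigma,\tau}u_\sigma u_\tau v_\sigma v_\tau(g_{\sigma\sigma}+g_{\tau\tau}-g_{\sigma\tau}-g_{\tau\sigma})\\
&=\sum_{\sigma,\tau}\gamma_{\sigma\tau}g_{\sigma\tau},
\qquad\text{where }\gamma_{\sigma\tau}=u_\sigma v_\tau\big(\delta_{\sigma,\tau}\<u,v\>+w_{\sigma\tau}\big).
\end{align*}
Only pairs with $\sigma$ active at $p$ and $\tau$ active at $q$ contribute. Since $\sum u_\sigma^2v_\tau^2=1$ and $\sum u_\sigma v_\tau u_\tau v_\sigma=\<u,v\>^2$, we have
\begin{equation}\label{eq:gamma}
\sum_{\sigma,\tau}\gamma_{\sigma\tau}=1,\qquad\sum_{\sigma,\tau}|\gamma_{\sigma\tau}|\le3.
\end{equation}

From now on, consider only indices that are active at $p$ or at $q$. For these, $B_\sigma$ contains $A_n(p)\cap A_n(q)$ and is contained in $A_n(p,6)$. We may therefore compute in the single space $\RR(A_n(p,6))$, and view $P_\sigma$ as the projection of this space onto $\RR(B_\sigma^-)$. Put
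\[
h_{\sigma\sigma}=\<\xi,\eta\>,\qquad h_{\sigma\tau}=\<P_\sigma\xi,P_\tau\eta\>\quad(\sigma\ne\tau).
\]
Whether or not $\sigma=\tau$, the definition of $V_\sigma$ gives
\[
g_{\sigma\tau}-h_{\sigma\tau}=\<W_{n-m}(p)P_\sigma\xi,W_{n-m}(q)P_\tau\eta\>-\<P_\sigma\xi,P_\tau\eta\>.
\]
By~\eqref{eq:incl2}, the sets $B_\sigma^-$ and $B_\tau^-$ lie in $A_{n-m}(p)\cap A_{n-m}(q)$. Also $t_{n-m}=144\,t_n$. So (c) at level $n-m$, together with~\eqref{eq:gamma}, yields
\begin{equation}\label{eq:old}
\Big|\sum_{\sigma,\tau}\gamma_{\sigma\tau}(g_{\sigma\tau}-h_{\sigma\tau})\Big|\le\frac{3M\theta^2}{144^2}\le N^3\theta^2.
\end{equation}

Again by~\eqref{eq:gamma},
\begin{equation}\label{eq:new}
\sum_{\sigma,\tau}\gamma_{\sigma\tau}h_{\sigma\tau}-\<\xi,\eta\>
=\sum_{\sigma\ne\tau}u_\sigma v_\tau w_{\sigma\tau}\big(h_{\sigma\tau}-\<\xi,\eta\>\big).
\end{equation}
The individual terms on the right may be of order $\theta$. However, if one of $\sigma,\tau$ contains the other, then the ranges of $P_\sigma$ and $P_\tau$ are nested. The two projections commute, and $h_{\sigma\tau}=h_{\tau\sigma}$. The terms $(\sigma,\tau)$ and $(\tau,\sigma)$ then add up to $w_{\sigma\tau}^2(h_{\sigma\tau}-\<\xi,\eta\>)$. By Lagrange's identity and Lemma~\ref{le:partition}(ii), the comparable pairs contribute, in modulus, at most
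\[
2\sum_{\{\sigma,\tau\}}w_{\sigma\tau}^2=2(1-\<u,v\>^2)\le2\|u-v\|^2\le64N^2\theta^2.
\]
There are at most $N^2$ other nonzero terms, each of modulus at most $2N\theta^2$ by Lemma~\ref{le:partition}(iii). Thus~\eqref{eq:new} has modulus at most $66N^3\theta^2$. Adding~\eqref{eq:old}, we obtain (c).
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a net in a hyperbolic space $Y$. There are constants $a>0$ and $C\ge1$ such that, for every $r\ge0$, every Hilbert space $\HH$ and every $r$-local kernel $K$ on $X$ with values in $\LL(\HH)$, there exists a positive definite kernel $\widetilde K$ on $X$ with
\begin{equation}\label{eq:main}
\|\widetilde K(x,y)-K(x,y)\|\le Ce^{-a(r-d(x,y))}\qquad\text{whenever }d(x,y)\le r.
\end{equation}
If $Y$ is $\CAT$, one may take $a=1$.
\end{theorem}

\begin{proof}
Let $n(x)$ be the first level that is at least $|x|$. For $n\ge n(x)$ we have $x\in A_n(x)$, and by (a) the isometry $\Omega_x=W_n(x)\omega_x$ does not depend on $n$. We regard it as taking values in the completion of $\bigcup_n\KK_n$, and define $\widetilde K(x,y)=\Omega_x^*\Omega_y$.

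Take distinct $x,y$ with $d(x,y)\le r$ and $|y|\le|x|$, and put
\[
\Theta=144c\,e^{-a(\rho-d(x,y))/2}=12^3c^2e^{-a(r-d(x,y))/2}.
\]
We claim that the left side of~\eqref{eq:main} is at most $M\Theta^2$. Since it never exceeds $2$, we may suppose that $\Theta\le1/2$.

Let $n=n(y)$ and $n'=n(x)+m$. Both $n$ and $(n'+|y|)/2$ are at most $m+(|x|+|y|)/2$. As $(x|y)=(|x|+|y|-d(x,y))/2$ and $e^{am}=144$, Lemma~\ref{le:visual}(i) gives
\[
D(x,y)\le\Theta t_n,\qquad y\in A_{n'}(x,\Theta).
\]
By Lemma~\ref{le:sets}(ii), $y\in A_j(x,1/2)$ for all levels $j$ from $n$ to $n'$. Hence, by (a),
\begin{equation}\label{eq:stable}
W_{n'}(x)\omega_y=W_n(x)\omega_y.
\end{equation}

Let $h,k\in\HH$ be unit vectors. Applying (b) at the levels $n',\dots,n+m$, we see that the projection of $\Omega_xh$ onto $\KK_n$ equals $W_n(x)\xi$ for some $\xi\in\RR(A_n(x,1/2))$ with $\|\xi\|\le1$. Using~\eqref{eq:stable},
\[
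\<\xi,\omega_yk\>=\<\Omega_xh,W_n(x)\omega_yk\>=\<W_{n'}(x)\omega_xh,W_{n'}(x)\omega_yk\>=\<K(y,x)h,k\>.
\]
On the other hand, $\Omega_yk$ belongs to $\KK_n$, so that
\[
\<W_n(x)\xi,W_n(y)\omega_yk\>=\<\Omega_xh,\Omega_yk\>=\<\widetilde K(y,x)h,k\>.
\]
Lemma~\ref{le:sets}(i) shows that $A_n(x,1/2)\subset A_n(x)\cap A_n(y)$. Therefore (c) applies to $\xi$ and $\omega_yk$, and the two numbers just computed differ by at most $M\Theta^2$. This proves the claim, and the theorem follows with $C=12^6c^4M$.
\end{proof}

An exponentially small margin of positivity is enough to remove the error altogether, on a range of distances proportional to $r$.

\begin{corollary}\label{co:exact}
For each hyperbolic graph $X$ there is $\beta\in(0,1)$ such that the following holds for all large $r$. If $K$ is an $r$-local kernel with $[K(x,y)]_{x,y\in A}\ge e^{-\beta r}I$ for every $A$ of diameter at most $r$, then some positive definite kernel coincides with $K$ on all pairs with $d(x,y)\le\beta r$.
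\end{corollary}

\begin{proof}
Put $\eps=e^{-\beta r}$ and write $K=(1-\eps)K_1+\eps\delta_{x,y}I$. Then $K_1$ is $r$-local; let $\widetilde K_1$ be given by Theorem~\ref{th:main}. Define $E=(1-\eps)(K_1-\widetilde K_1)$ for $d(x,y)\le\beta r$, and $E=0$ elsewhere. The balls of $X$ grow at most exponentially. Hence, for small $\beta$ and large $r$, we have $\sum_y\|E(x,y)\|\le\eps$ for all $x$. Schur's test shows that $E+\eps\delta_{x,y}I\ge0$, and $(1-\eps)\widetilde K_1+E+\eps\delta_{x,y}I$ is the required kernel.
\end{proof}

A scalar positive definite function on a group is \emph{tempered} if it is a pointwise limit of convex combinations of functions $\sum_x\overline{f(x)}f(xg)$, with $f\in\ell^2(G)$ a finitely supported unit vector.

\begin{corollary}\label{co:tempered}
Let $G$ be a hyperbolic group with a word metric, $\phi$ a positive definite function on $S_r$, and $\psi$ a tempered positive definite function. Then there is a positive definite function $\Phi$ on $G$ with $\|\Phi(g)-\psi(g)\phi(g)\|\le Ce^{-a(r-|g|)}$ on $S_r$.
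\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to $\phi(x^{-1}y)$. If $\psi(g)=\sum_x\overline{f(x)}f(xg)$, take $\Phi(g)=\sum_x\overline{f(x)}f(xg)\widetilde K(x,xg)$. It is positive definite, since $\Phi(s^{-1}t)=\sum_x\overline{f(xs)}f(xt)\widetilde K(xs,xt)$, and the estimate follows from the Cauchy--Schwarz inequality. For general $\psi$, pass to convex combinations and to pointwise limits in the weak operator topology.
\end{proof}

\section{Cycles and curvature}\label{se:cycles}

All our lower bounds come from the classical obstruction to completion, a cycle with one change of sign (see~\cite{GJSW, BJT, BS}).

\begin{lemma}\label{le:cycle}
Let $x_0,x_1,\dots,x_L=x_0$ be points of $X$, and $s_1,\dots,s_L$ signs whose product is $-1$. For every scalar positive definite kernel $\widetilde K$,
\[
\max_i|\widetilde K(x_{i-1},x_i)-s_i|\ge2/L^2.
\]
\end{lemma}

\begin{proof}
Denote the maximum by $\eta$, and realize $\widetilde K$ by unit vectors $v_x$. Then $\|v_{x_{i-1}}-s_iv_{x_i}\|^2\le2\eta$. The vectors $s_1\cdots s_iv_{x_i}$ lead from $v_{x_0}$ to $-v_{x_0}$, and so $2\le L\sqrt{2\eta}$.
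\end{proof}

We first show that Theorem~\ref{th:main} is optimal. The next proposition applies to each rank one symmetric space of noncompact type, normalized so that its largest sectional curvature is $-1$. Such a space is $\CAT$.

\begin{proposition}\label{pr:sharp}
Let $X$ be a net in a space containing an isometric copy of the hyperbolic plane $\bbH^2$. There are $c_0,\ell_0>0$ such that, whenever $\ell_0\le\ell\le r$, some scalar $r$-local kernel $K$ satisfies
\[
\sup_{d(x,y)\le\ell}|\widetilde K(x,y)-K(x,y)|\ge c_0e^{-(r-\ell)}
\]
for every positive definite kernel $\widetilde K$.
\end{proposition}

\begin{proof}
On a circle of radius $s$ in $\bbH^2$, two points at angle $\alpha$ are at a distance $d$ given by $\sinh(d/2)=\sinh s\,\sin(\alpha/2)$. Define $s$ and $L$ by
\[
\sinh s=2\sinh(r/2+R),\qquad L=\Big\lceil\frac{\pi\sinh s}{\sinh(\ell/2-R)}\Big\rceil.
\]
Take $L$ equally spaced points $p_i$ on the circle, and $x_i\in X$ with $d(x_i,p_i)\le R$. If $\ell_0$ is large, the distance between consecutive points $p_i$ lies in $(2R,\ell-2R]$. So the $x_i$ are distinct, and consecutive ones are within distance $\ell$.

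If $d(x_i,x_j)\le r$, the angle between $p_i$ and $p_j$ is less than $2\pi/3$. Mark a point of the circle other than the $p_i$. Let $K(x_i,x_j)$ be $-1$ if the shorter arc from $p_i$ to $p_j$ contains the mark, and $1$ otherwise. On the remaining pairs put $K(x,y)=\delta_{x,y}$. Points whose mutual angles are less than $2\pi/3$ lie on an arc shorter than a semicircle, and there $K(x_i,x_j)$ has the form $\epsilon_i\epsilon_j$ with $\epsilon_i=\pm1$. Hence $K$ is $r$-local. Since $L=O(e^{(r-\ell)/2})$, Lemma~\ref{le:cycle} completes the proof.
\end{proof}

Now let $X$ be any connected graph of bounded degree. A \emph{$t$-detour} is a path that joins the ends of a geodesic and stays at distance greater than $t$ from some vertex of that geodesic. Let $\Delta(t)$ be the least length of a $t$-detour, with $\Delta(t)=\infty$ if there is none. We use the following results from~\cite{Bo} and~\cite[Theorem 4.6]{Ma}. They are proved there for geodesic spaces; restricting to vertices changes $t$ and the lengths only by bounded amounts.

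\begin{theoremB}
If $\Delta(t)/t\to\infty$, then $X$ is hyperbolic.
\end{theoremB}

\begin{theoremM}
If $\Delta(t)=\infty$ for some $t$, then $X$ is quasi-isometric to a tree.
\end{theoremM}

\begin{lemma}\label{le:detour}
We have $\kappa_X(r)\ge\frac12\Delta(2r)^{-2}$.
\end{lemma}

\begin{proof}
Consider a geodesic $y_{-i},\dots,y_0,\dots,y_j$ and a detour of length $\Delta(2r)<\infty$ that stays at distance greater than $2r$ from $y_0$. Let $E$ be the set of vertices of the two paths. For $x,y\in E$ with $d(x,y)\le r$, put $K(x,y)=-1$ if $\{x,y\}=\{y_k,y_l\}$ with $k\le0<l$, and $K(x,y)=1$ otherwise. On the other pairs put $K(x,y)=\delta_{x,y}$.

Let $A$ have diameter at most $r$. If $K$ does not take the value $-1$ on $A$, it is identically $1$ on $A\cap E$. If it does, then $A$ lies within $2r$ of $y_0$, so $A\cap E$ is contained in the geodesic. In both cases $K$ has the form $\epsilon_x\epsilon_y$ on $A\cap E$, and thus $K$ is $r$-local. The geodesic and the detour form a closed path of length at most $2\Delta(2r)$, which has exactly one negative step, namely $\{y_0,y_1\}$. Apply Lemma~\ref{le:cycle}.
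\end{proof}

\begin{theorem}\label{th:char}
For a connected graph $X$ of bounded degree, and in particular for a finitely generated group, the following are equivalent.

(i) $X$ is hyperbolic.

(ii) There are $a,C>0$ such that, for all $r$, every $r$-local kernel is approximated by a positive definite kernel as in~\eqref{eq:main}.

(iii) $\kappa_X(r)=o(r^{-2})$.

Moreover, $\kappa_X$ decays faster than every exponential if and only if $X$ is quasi-isometric to a tree, and then $\kappa_X(r)=0$ for all large $r$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:main} says that (i) implies (ii), and (ii) clearly implies (iii). If (iii) holds, then $\Delta(2r)/r\to\infty$ by Lemma~\ref{le:detour}. As $\Delta$ is nondecreasing, Bonk's Theorem gives (i).

Suppose that $\kappa_X$ decays faster than every exponential, but that $X$ is not quasi-isometric to a tree. Then $X$ is hyperbolic, say with an integer constant $\delta\ge1$, and $\Delta$ is finite by Manning's Theorem. Given an integer $t$, put $k=t+2\delta+1$ and take a $k$-detour around a vertex $o$, which we use as base point. Replace each vertex $w$ of the detour by the vertex $w'$ at distance $k$ from $o$ on a geodesic from $o$ to $w$; for the two ends use the given geodesic. For consecutive vertices $w_1,w_2$ we have $(w_1|w_2)\ge k$. Hence $(w_1'|w_2')\ge k-2\delta$, that is, $d(w_1',w_2')\le4\delta$. Erase the loops from the new sequence, and join its consecutive points by geodesics. The result is a $t$-detour of length at most $4\delta b^k$, where $b$ bounds the degrees. By Lemma~\ref{le:detour}, $\kappa_X$ is bounded below by an exponential, a contradiction.

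Conversely, let $f$ be a quasi-isometry from $X$ to the vertices of a tree $T$, which may be taken countable. Choose $k$ such that adjacent vertices have images within distance $k$. The sets $A_t=\{x:d(f(x),t)\le k\}$ have uniformly bounded diameters. Each $T_x$ is a ball, and $T_x\cap T_y\ne\emptyset$ for adjacent $x,y$. Lemma~\ref{le:tree} gives $\kappa_X(r)=0$ for large $r$.
\end{proof}

A finitely generated group is quasi-isometric to a tree exactly when it is virtually free (see~\cite{DK}). Since $\kappa_G\le\eps_G$, we also see that $\eps_G(r)=o(r^{-2})$ forces $G$ to be hyperbolic, and that superexponential decay of $\eps_G$ forces it to be virtually free.

\begin{remark}\label{re:flat}
The threshold in (iii) cannot be moved: for $G=\bbZ^k$, $k\ge2$, both $\kappa_G(r)$ and $\eps_G(r)$ have the order $r^{-2}$. Indeed, $\Delta(t)\le4t+4$ gives the lower bound. The upper bound is Fej\'er's argument. Let $f\in\ell^2(G)$ be the unit vector proportional to $(r/2-|x|)_+$, and $\psi(g)=\sum_xf(x)f(x+g)$. If $\phi$ is positive definite on $S_r$, then $\psi\phi$, extended by zero, is positive definite on $G$, because the support of $f$ has diameter at most $r$. For a generator $g$ we have $1-\psi(g)=\frac12\|f-f(\cdot+g)\|^2=O(r^{-2})$.
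\end{remark}

\section{Fuchsian groups}\label{se:fuchsian}

The kernel constructed in Section~\ref{se:main} depends on the base point. On an amenable group such a dependence can be averaged out~\cite{BT2}. On a hyperbolic group it may be unavoidable.

\begin{proposition}\label{pr:rips}
There are a hyperbolic group $G$ and $c_0>0$ such that $\eps_G(r)\ge c_0r^{-2}$ for all $r\ge1$.
\end{proposition}

\begin{proof}
By~\cite{OW}, every finitely presented group is the quotient of a hyperbolic group by a normal subgroup with property (T). Take such a quotient map $\chi:G\to\bbZ^2$, with kernel $H$. Generate $G$ by a finite generating set of $H$ and by lifts of the standard generators, so that $\chi$ does not increase lengths.

If $\phi$ is positive definite on the ball of radius $r$ in $\bbZ^2$, then $\phi\circ\chi$ is positive definite on $S_r\subset G$. Suppose that $\Phi=V^*\pi(\cdot)V$ is within $\eta$ of $\phi\circ\chi$ on the generators. Then $\|\pi(s)V-V\|^2\le2\eta$ for the generators $s$ of $H$. Let $P$ be the projection onto the $H$-invariant vectors; it commutes with $\pi$. Property (T) gives $\|(I-P)V\|^2\le C_0\eta$, with $C_0$ independent of $\pi$. The function $V^*P\pi(\cdot)V$ factors through $\bbZ^2$ and is within $C_0\eta$ of $\Phi$. After its value at $0$ is raised to $I$, it is a positive definite function on $\bbZ^2$. Hence $\eps_{\bbZ^2}(r)\le(1+C_0)\eps_G(r)$, and Remark~\ref{re:flat} applies.
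\end{proof}

For groups acting on the plane there is a different construction, which uses no distinguished direction. Its starting point is the familiar reason why surface groups are measure equivalent to free groups (see~\cite{Ga}): they are lattices in the same Lie group.

The Farey tessellation of $\bbH^2$ is generated from an ideal triangle by reflections in the sides. Its dual graph is a tree. Its stabilizer $\mathrm{PGL}_2(\bbZ)$ is a lattice in the isometry group $\mathrm{PGL}_2(\bbR)$, so the set of its isometric images $F$ carries an invariant probability measure $\mu$. For $z\in\bbH^2$, let $h_F(z)$ be the distance from $z$ to the centre of a closed triangle of $F$ containing it. By symmetry this is unambiguous on the sides, and so $h_F$ is $1$-Lipschitz.

\begin{lemma}\label{le:cusp}
For all $z\in\bbH^2$ and $s\ge0$ we have $\mu\{F:h_F(z)>s\}\le3e^{-s}$.
\end{lemma}

\begin{proof}
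Let $F_0$ be the standard tessellation of the upper half-plane. We have $h_{\gamma F_0}(z)=h_{F_0}(\gamma^{-1}z)$, and $\gamma^{-1}z$ is distributed, modulo $\mathrm{PGL}_2(\bbZ)$, according to normalized area. So $h_F(z)$ has the distribution of the distance from $(1+i\sqrt3)/2$ to a uniform point $w=x+iy$ of the region
\[
0\le x\le1,\qquad x^2+y^2\ge1,\qquad(x-1)^2+y^2\ge1,
\]
which is one third of an ideal triangle and has area $\pi/3$. Moving first vertically and then horizontally, we bound this distance by $\log(2y/\sqrt3)+1/\sqrt3<1+\log y$. The part of the region where $y>e^{s-1}$ has area at most $e^{1-s}$, and $3e/\pi<3$.
\end{proof}

For the rest of the section $G$ acts properly by isometries on $\bbH^2$. We fix $o\in\bbH^2$ and use the length $|g|=d(o,go)$. Comparing areas gives $\#S_r\le C_Ge^r$.

\begin{theorem}\label{th:fuchsian}
For each positive definite function $\phi:S_r\to\LL(\HH)$ there is a positive definite function $\Phi:G\to\LL(\HH)$ such that
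\[
\|\Phi(g)-\phi(g)\|\le13\,e^{-(r-|g|)/2},\qquad g\in S_r.
\]
\end{theorem}

\begin{proof}
For almost every $F$, each point $xo$, $x\in G$, lies in the interior of a triangle $t(x)$. Fix such an $F$, with dual tree $T$. Among the triangles whose centres are within $r/2$ of $xo$, let $T_x$ be the connected component of $t(x)$ in $T$; it is empty if $t(x)$ is not among them. The sets $A_t=\{x\in G:t\in T_x\}$ are finite and have diameter at most $r$. Lemma~\ref{le:tree}, applied to $\phi(x^{-1}y)$, gives a positive definite kernel $K^F$ on $G$.

The formula in that lemma involves no choices, and therefore $K^{gF}(gx,gy)=K^F(x,y)$. The value $K^F(x,y)$ is determined by the finite sequence of sets $A_t$ along the path from $t(x)$ to $t(y)$. Thus, as a function of $F$, it takes countably many values, each on a Borel set. We may define
\[
\Phi(g)=\int K^F(e,g)\,d\mu(F).
\]
As $\mu$ is invariant, $\Phi(x^{-1}y)=\int K^F(x,y)\,d\mu(F)$, and so $\Phi$ is positive definite.

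Fix $g\in S_r$ and put $b=(r-|g|)/2$. Parametrize the geodesic from $o$ to $go$ by arc length, as $z(s)$ with $|s|\le|g|/2$. Suppose that
\begin{equation}\label{eq:good}
h_F(z(j))\le b+|j|\qquad\text{for all integers $j$ with }|j|\le|g|/2.
\end{equation}
Since $h_F$ is $1$-Lipschitz, $h_F(z(s))\le b+|s|$ for all $s$. For $s\le0$ we have $d(o,z(s))=|g|/2-|s|$, so every triangle containing $z(s)$ has its centre within $|g|/2+b=r/2$ of $o$. The triangles that meet the first half of the geodesic form a connected subset of $T$ containing $t(e)$. Hence they all belong to $T_e$. In the same way, those that meet the second half belong to $T_g$. A triangle containing the midpoint lies in $T_e\cap T_g$, and therefore $K^F(e,g)=\phi(g)$.

By Lemma~\ref{le:cusp}, condition~\eqref{eq:good} fails with probability at most
\[
3\sum_{j\in\bbZ}e^{-b-|j|}=3\,\frac{e+1}{e-1}\,e^{-b}<\frac{13}2\,e^{-b}.
\]
Since $\|K^F(e,g)-\phi(g)\|\le2$ for every $F$, the theorem follows.
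\end{proof}

\begin{remark}
The correction made in the proof of Corollary~\ref{co:exact} preserves invariance, and $\sum_{|g|\le\ell}e^{-(r-|g|)/2}\le C_Ge^{(3\ell-r)/2}$. So, if $0<\eps<1$ and all the matrices $[\phi(x^{-1}y)]$ on sets of diameter at most $r$ are bounded below by $\eps I$, then $\phi|S_\ell$ has an exact positive definite extension to $G$ whenever $3\ell\le r-2\log(13C_G/\eps)$.
\end{remark}

\begin{remark}
If the action is cocompact, we can pull back to $G$ the kernels that Proposition~\ref{pr:sharp} provides on the orbit of $o$, and apply Lemma~\ref{le:transfer}. This shows that the factor $1/2$ in the exponent of Theorem~\ref{th:fuchsian} cannot be replaced by any number larger than $1$. We have not determined its best value. Nor do we know whether an invariant exponential estimate holds for cocompact lattices acting on $\bbH^n$, $n\ge3$.
\end{remark}

\section{Noncommutative factorization}\label{se:fact}

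Both extension theorems have dual forms. Let $G$ act properly on $\bbH^2$, with the length used in Theorem~\ref{th:fuchsian}. A \emph{polynomial} is a finite sum $p=\sum_gA_g\,g$ with operator coefficients. Its degree is the largest $|g|$ for which $A_g\ne0$. We put $p^*=\sum_gA_g^*\,g^{-1}$ and $w(p)=\sum_{g\ne e}\|A_g\|$. A polynomial with coefficients in $\LL(\CC)$, where $\CC$ is a Hilbert space, is \emph{positive} if $\sum_gA_g\otimes\pi(g)\ge0$ for every unitary representation $\pi$ of $G$.

\begin{theorem}\label{th:fact}
Let $p$ be a positive polynomial and $0<\eps\le w(p)$. There are a Hilbert space $\EE$ and a polynomial $q$, with coefficients in $\LL(\CC,\EE)$, such that
\[
p+\eps I=q^*q,\qquad\deg q\le\deg p+2\log\frac{13\,w(p)}{\eps}.
\]
\end{theorem}

\begin{proof}
We pass from extension to factorization by McCullough's method~\cite{MC}, as in~\cite{BT}. Let $r$ be the stated bound for $\deg q$. For $g\in S_r^{-1}S_r$, let $T_g=\sum_{s^{-1}t=g}E_{s,t}$, where $E_{s,t}$, $s,t\in S_r$, are the matrix units. The matrices $T_g$ form a basis of an operator system $\TTT$. Define $\Psi:\TTT\to\LL(\CC)$ by $\Psi(T_g)=A_g+\eps\delta_{g,e}I$.

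We check that $\Psi$ is completely positive. Suppose that $\sum_gT_g\otimes\phi(g)\ge0$, where the $\phi(g)$ are $k\times k$ matrices. By a small perturbation and a congruence, we may assume that $\phi(e)=I$. Every set of diameter at most $r$ has a translate inside $S_r$, so $\phi$ is positive definite on $S_r$. Let $\Phi$ be given by Theorem~\ref{th:fuchsian}. By Naimark's theorem $\sum_gA_g\otimes\Phi(g)\ge0$, while
\[
\Big\|\sum_gA_g\otimes(\Phi(g)-\phi(g))\Big\|\le13\,w(p)\,e^{-(r-\deg p)/2}=\eps.
\]
Hence $\sum_g\Psi(T_g)\otimes\phi(g)\ge0$, as required.

By Arveson's extension theorem~\cite{P}, $\Psi$ has a completely positive extension $\widetilde\Psi$ to the full matrix algebra. The matrix $[\widetilde\Psi(E_{s,t})]$ is positive, so it has the form $[B_s^*B_t]$. Then $\sum_{s^{-1}t=g}B_s^*B_t=A_g+\eps\delta_{g,e}I$, and we take $q=\sum_{s\in S_r}B_s\,s$.
\end{proof}

\begin{corollary}\label{co:sdp}
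Let $p=p^*$ have $k\times k$ matrix coefficients, and let $\lambda$ be the minimum of its spectrum in $M_k(C^*(G))$. For $0<\eps\le w(p)$, the number $\lambda$ is within $\eps$ of the value of a semidefinite program in one matrix of order at most
\[
169\,C_G\,k\,e^{\deg p}\,(w(p)/\eps)^2.
\]
\end{corollary}

\begin{proof}
With $r$ as above, maximize $\lambda'$ subject to $p-\lambda'I=\sum_{s,t\in S_r}Q_{s,t}\,s^{-1}t$ and $[Q_{s,t}]\ge0$. Every feasible $\lambda'$ is at most $\lambda$. Theorem~\ref{th:fact}, applied to $p-\lambda I$, shows that $\lambda-\eps$ is feasible. The order of the matrix is $k\,\#S_r\le kC_Ge^r$.
\end{proof}

Finally, a positive matrix with a chordal pattern is a sum of positive blocks supported on cliques~\cite{AHMR}. On a hyperbolic graph the same is true, within $\eps$, with blocks of logarithmic diameter.

\begin{theorem}\label{th:band}
Let $X$ be a hyperbolic graph, and $a,C$ the constants of Theorem~\ref{th:main}. Let $B=[B(x,y)]$ be a positive operator on $\ell^2(X)$ with $B(x,y)=0$ for $d(x,y)>\ell$, and $\sum_y|B(x,y)|\le1$ for all $x$. If $0<\eps<1$, then $B+\eps I$ is a locally finite sum of positive matrices, each supported on a set of diameter at most $r=\ell+a^{-1}\log(C/\eps)$.
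\end{theorem}

\begin{proof}
Each vertex lies in finitely many sets of diameter at most $r$, and the entries of the summands are bounded by $1+\eps$. By a diagonal argument, it is therefore enough to decompose the compression of $B+\eps I$ to a finite set $F\subset X$.

The sums in question form a closed convex cone of matrices on $F$. If the compression were outside this cone, there would be a hermitian $K$, positive on every subset of $F$ of diameter at most $r$, such that
\begin{equation}\label{eq:sep}
\sum_{x,y\in F}B(x,y)K(x,y)+\eps\sum_{x\in F}K(x,x)<0.
\end{equation}
We may suppose that the diagonal of $K$ is strictly positive, and write $K(x,y)=k_xk_yK_1(x,y)$ with $k_x=K(x,x)^{1/2}$. Extended by $\delta_{x,y}$, the kernel $K_1$ is $r$-local on $X$. By Theorem~\ref{th:main}, some positive definite $\widetilde K_1$ is within $\eps$ of $K_1$ for $d(x,y)\le\ell$. The Schur product theorem gives $\sum B(x,y)k_xk_y\widetilde K_1(x,y)\ge0$. Hence
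\[
\sum_{x,y\in F}B(x,y)K(x,y)\ge-\eps\sum_{x,y\in F}|B(x,y)|k_xk_y\ge-\eps\sum_{x\in F}k_x^2,
\]
which contradicts~\eqref{eq:sep}.
\end{proof}

\end{document}
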